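\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\res}{\mathbf{k}}
\newcommand{\Lt}{\operatorname{Lt}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\M}{\mathcal{M}(E)}
\newcommand{\Nd}{\mathcal{N}(E)_{<\underline{d}}}

\begin{document}

\title[Canonical Hilbert-Burch matrices by division]
{Canonical Hilbert-Burch matrices by division of power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ideals of $\res[\![x,y]\!]$ with a prescribed zero-dimensional leading term
ideal $E$ form a local Gr\"obner cell. Homs and Winz showed that this cell is
parametrized by canonical Hilbert-Burch matrices for a class of ideals $E$ that
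contains the lex-segment ideals.

In this paper we give a short, self-contained proof of their theorem. It finds the
matrix of an ideal one column at a time, by a division and a truncation, and
yields existence and uniqueness together. A similar induction gives an elementary
proof of the bijection for arbitrary $E$, which was conjectured by Homs and Winz
and proved by Oszer with geometric methods.
\end{abstract}

\maketitle

\section{Introduction}

Ideals of a fixed finite colength in $R=\res[\![x,y]\!]$ are the points of a
punctual Hilbert scheme. A classical way to study this scheme is to cut it into
affine cells indexed by monomial ideals, see \cite{Bri77}, \cite{Iar77},
\cite{ES87}. Since a zero-dimensional ideal in two variables is generated by the
maximal minors of a Hilbert-Burch matrix, it is natural to look for coordinates on
a cell among the entries of such matrices. The difficulty is to single out exactly
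one matrix for each ideal.

In the polynomial ring, this was done by Conca and Valla in \cite{CV08} for the
lexicographical ordering, and by Constantinescu in \cite{Con11} for the
degree-lexicographical cells of lex-segment ideals. In \cite{HW21}, Homs and Winz
turn to a local term ordering, whose cells $V(E)$ have the advantage that the
local Hilbert function is constant on them. Their main result, recalled in
Theorem~\ref{main}, is a bijection between $V(E)$ and an explicit affine space of
matrices, under a numerical condition on $E$ that holds for all lex-segment
ideals.

Their proof first produces a non-canonical matrix, using Bertella's results on
lifting syzygies \cite{Ber09} and the Hilbert-Burch theorem. It then compares
standard bases with lexicographical Gr\"obner bases, normalizes the matrix by the
reduction moves of \cite{Con11}, and takes uniqueness from the theorem of Conca
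and Valla. Later, Oszer \cite{Osz24} proved the extension to all $E$ proposed in
\cite[Conjecture~5.14]{HW21} and \cite[Conjecture~4.2]{HW23}. His argument uses
the tangent spaces and the Bia\l{}ynicki-Birula cells of the Hilbert scheme,
together with a resultant criterion for a family of matrices to define a map to
that scheme.

The purpose of this paper is to prove Theorem~\ref{main} from two elementary
facts: Laplace expansion and division with remainder. Laplace expansion gives a
recursion in which each column of the matrix produces one more minor. Given
$J\in V(E)$, we ask for which columns the new minor lies in $J$. The answer is a
congruence modulo a power of $y$, with exactly one admissible solution. The
reduction modulo this power is adapted from the descending induction of Conca and
Valla in \cite[Lemma~3.6]{CV08}. Here it is carried out in $R$ and on the minors
themselves. As a result, we need neither syzygy modules nor the Hilbert-Burch
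theorem, there is no second term ordering, and no matrix has to be normalized.

We state the theorem in Section~\ref{S:cells} and prove it in
Sections~\ref{S:division} and~\ref{S:columns}, without using any result from the
papers above. Section~\ref{S:general} is a supplement, not needed for that proof.
There we remove the condition on $E$ by replacing the induction on columns with an
induction on weights, see Theorem~\ref{general}.

\section{Parametrization of local Gr\"obner cells}\label{S:cells}

We begin with the setting of \cite{HW21}. Let $\res$ be any field,
$P=\res[x,y]$ and $R=\res[\![x,y]\!]$.

\begin{definition}
The \textbf{local term ordering} is given by $x^ay^b>x^cy^d$ if $a+b<c+d$, or if
$a+b=c+d$ and $a>c$. The \textbf{leading term} $\Lt(f)$ of a non-zero $f\in R$ is
its term with the largest monomial. For an ideal $J\subset R$, we write $\Lt(J)$
for the ideal generated by the leading terms of its non-zero elements. The
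\textbf{Gr\"obner cell} of a monomial ideal $E$ is
$V(E)=\{J\subset R:\Lt(J)=E\}$.
\end{definition}

The ordering is compatible with multiplication and arranges all monomials in one
descending sequence $1>x>y>x^2>xy>\cdots$. Terms are compared through their
monomials, and $\Lt(0)$ counts as smaller than any monomial. We write $\ord f$ for
the lowest degree of a term of $f$, and $\deg_xf$ for the supremum of the
exponents of $x$ in $f$. The zero series satisfies all lower bounds on orders and
all upper bounds on degrees.

Throughout, $E$ is a zero-dimensional monomial ideal, written as
\[
E=(e_0,\dots,e_t),\qquad e_i=x^{t-i}y^{m_i},\qquad 0=m_0<m_1\le\dots\le m_t.
\]
Put $d_j=m_j-m_{j-1}$, so that $y^{d_j}e_{j-1}=xe_j$. Let $H$ be the
$(t+1)\times t$ matrix with $y^{d_j}$ in position $(j,j)$, with $-x$ in position
$(j+1,j)$, and with zeros elsewhere. Put $u_{i,j}=m_j-m_{i-1}+i-j$. The degree of
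$y^ke_{i-1}$ exceeds that of $xe_j$ by $k-u_{i,j}$, hence
\begin{equation}\label{eq:order}
y^ke_{i-1}<xe_j\quad\Longleftrightarrow\quad
k\ge\begin{cases}u_{i,j}+1,& i\le j;\\ u_{i,j},& i>j.\end{cases}
\end{equation}

\begin{definition}
The set $\M$ consists of the $(t+1)\times t$ matrices $N=(n_{i,j})$ over $\res[y]$
with
\begin{itemize}
\item $n_{i,j}=0$ for $i\le j$,
\item $\ord n_{i,j}\ge u_{i,j}$ and $\deg n_{i,j}<d_j$ for $i>j$.
\end{itemize}
\end{definition}

This is the set $\mathcal{N}(E)\cap T_0(E)$ of \cite{HW21}, written out. For any
$(t+1)\times t$ matrix $N$ over $\res[y]$, let $\varphi(N)=I_t(H+N)$ be the ideal
of $R$ generated by the maximal minors of $H+N$.

\begin{theorem}\label{main}\cite[Theorem~5.7]{HW21}
Suppose that
\begin{equation}\label{eq:cond}
m_j-j-1\le m_i-i\quad\text{for all } j<i.
\end{equation}
Then $\varphi$ is a bijection from $\M$ onto $V(E)$.
\end{theorem}

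Lex-segment ideals are those with $m_0<m_1<\dots<m_t$, and they satisfy
\eqref{eq:cond}.

The \textbf{signed minors} $f_0,\dots,f_t$ of $H+N$ are obtained as follows: to
get $f_i$, delete row $i+1$ and multiply the determinant by $(-1)^{t-i}$. If we
append to $H+N$ a second copy of column $j$, the determinant is zero. Expanding it
along the new column gives
\begin{equation}\label{eq:laplace}
y^{d_j}f_{j-1}=xf_j-\sum_{i=0}^t n_{i+1,j}f_i,\qquad 1\le j\le t.
\end{equation}

\section{From division to leading term ideals}\label{S:division}

The two lemmas of this section hold for every $E$. The first is a special case of
Grauert's division \cite{Gra72}. Quotients in $\res[\![y]\!]$ also appear in the
proof of \cite[Lemma~4.5]{HW21}.

\begin{lemma}\label{division}
Let $h_0,\dots,h_t\in R$ satisfy $\Lt(h_i)=e_i$. Every $f\in R$ has a unique
expression
\[
f=q_0h_0+q_1h_1+\dots+q_th_t+r
\]
with $q_0\in R$, $q_1,\dots,q_t\in\res[\![y]\!]$, and no monomial of $r$ in $E$.
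Moreover:
\begin{enumerate}
\item[(i)] $\Lt(f)$ is the largest of the leading terms of the summands.
\item[(ii)] If all $h_i$ lie in an ideal $J\in V(E)$, then $f\in J$ if and only if
$r=0$. In particular, the $h_i$ generate $J$.
\item[(iii)] If $1\le j\le t$ and $f,h_j,\dots,h_t$ have $x$-degree at most $t-j$,
then $q_0=\dots=q_{j-1}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A monomial of $E$ is either a multiple of $e_0$ or equal to $y^ke_i$ with
$i\ge1$. Starting with $f$, run through all monomials in descending order. If the
current monomial is in $E$, cancel its term by subtracting the corresponding
multiple of $h_0$ or $h_i$; otherwise move its term to $r$. Each step creates only
smaller terms, so the process converges coefficientwise to an expression as
required. In the situation of (iii), the $x$-degree never exceeds $t-j$, and only
$h_j,\dots,h_t$ are used.

The non-zero summands have distinct leading monomials: that of $r$ is outside $E$,
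while that of $q_ih_i$ is in $E$ and has $x$-degree at least $t$ for $i=0$, and
exactly $t-i$ for $i\ge1$. This proves (i) and uniqueness. In (ii), $f\in J$ is
equivalent to $r\in J$, and a non-zero element of $J$ has its leading term in $E$.
\end{proof}

\begin{lemma}\label{cell}
Let $N$ have entries in $\res[y]$. If $\Lt(f_i)=e_i$ for all $i$, then
$\varphi(N)\in V(E)$.
\end{lemma}

\begin{proof}
By \eqref{eq:laplace}, the $\res[y]$-module $W=Pf_0+\res[y]f_1+\dots+\res[y]f_t$
is closed under multiplication by $x$, so it is an ideal of $P$. Its non-zero
elements have leading terms in $E$ by Lemma~\ref{division}(i). A non-zero element
$\sum p_if_i$ of $\varphi(N)$ keeps its leading term if the $p_i\in R$ are
truncated in a large enough degree, and it then lies in $W$. Hence
$\Lt(\varphi(N))\subset E$. The other inclusion is clear.
\end{proof}

\section{Parametrization column by column}\label{S:columns}

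For $0\le i\le t$, consider the set
\[
F_i=\{f\in R:\ \Lt(f)=e_i\ \text{ and }\ \deg_x(f-e_i)<t-i\}.
\]
Note that $F_t=\{y^{m_t}\}$. We check that the minors belong to these sets, and
that every ideal of the cell meets them. The theorem will follow by comparing the
two.

\begin{lemma}\label{minors}
For $N\in\M$, the minor $f_j$ lies in $F_j$ and depends only on columns
$j+1,\dots,t$ of $N$. In particular, $\varphi(N)\in V(E)$.
\end{lemma}

\begin{proof}
We use descending induction. The minor $f_t=y^{m_t}$ is a triangular determinant.
For $N\in\M$, equation \eqref{eq:laplace} can be written as
\[
y^{d_j}(f_{j-1}-e_{j-1})=x(f_j-e_j)-\sum_{i=j}^t n_{i+1,j}f_i.
\]
By induction and \eqref{eq:order}, the right-hand side depends only on columns
$j,\dots,t$, and its monomials have $x$-degree at most $t-j$ and are smaller than
$xe_j=y^{d_j}e_{j-1}$. This proves the statement for $f_{j-1}$. The last assertion
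follows from Lemma~\ref{cell}.
\end{proof}

Condition \eqref{eq:cond} enters only in the next lemma, through the same
comparison of degrees as in \cite[Lemma~5.5]{HW21}.

\begin{lemma}\label{meets}
If \eqref{eq:cond} holds, then every $J\in V(E)$ contains an element $g_i\in F_i$
for each $i$.
\end{lemma}

\begin{proof}
Divide $e_i$ by elements of $J$ with leading terms $e_0,\dots,e_t$, and let $r$ be
the remainder. Then $g_i=e_i-r$ lies in $J$, and the monomials of $r$ are outside
$E$ and smaller than $e_i$. Write such a monomial as $x^{t-j}y^k$ with $k<m_j$. If
$j=i$, it has lower degree than $e_i$. If $j<i$, it has higher $x$-degree than
$e_i$, and degree at most $t-j+m_j-1\le\deg e_i$ by \eqref{eq:cond}. In both cases
it would be larger than $e_i$. So $j>i$, and $g_i\in F_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The map takes values in $V(E)$ by Lemma~\ref{minors}. Fix $J\in V(E)$ and elements
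$g_i\in J\cap F_i$. By Lemma~\ref{division}(ii), a matrix $N\in\M$ satisfies
$\varphi(N)=J$ if and only if $f_0,\dots,f_t\in J$. We always have $f_t=g_t\in J$.
In view of Lemma~\ref{minors}, it remains to prove the following for
$j=t,\dots,1$.

\medskip
\noindent\emph{If columns $j+1,\dots,t$ are such that $f_j,\dots,f_t\in J$, then
exactly one choice of column $j$ allowed in $\M$ gives $f_{j-1}\in J$.}
\medskip

Lemma~\ref{division}, applied to $g_0,\dots,g_{j-1},f_j,\dots,f_t$, shows that
$f_j,\dots,f_t$ is a $\res[\![y]\!]$-basis of
$J_j=\{f\in J:\deg_xf\le t-j\}$. The leading terms of $xf_j$ and $y^{d_j}g_{j-1}$
both equal $xe_j$, and their other terms have $x$-degree at most $t-j$. Hence
\begin{equation}\label{eq:b}
xf_j-y^{d_j}g_{j-1}=\sum_{i=j}^t b_if_i,\qquad b_i\in\res[\![y]\!].
\end{equation}
Here $\Lt(b_if_i)<xe_j$ by Lemma~\ref{division}(i), which by \eqref{eq:order}
means $\ord b_i\ge u_{i+1,j}$. For any choice of column $j$, equations
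\eqref{eq:laplace} and \eqref{eq:b} give
\[
y^{d_j}(f_{j-1}-g_{j-1})=\sum_{i=j}^t(b_i-n_{i+1,j})f_i.
\]
As $f_{j-1}$ and $g_{j-1}$ both lie in $F_{j-1}$, their difference has $x$-degree
at most $t-j$. Thus $f_{j-1}\in J$ if and only if the right-hand side lies in
$y^{d_j}J_j$, that is, if and only if
\[
n_{i+1,j}\equiv b_i \pmod{y^{d_j}}\qquad\text{for } j\le i\le t.
\]
The only solution of degree less than $d_j$ is the truncation of $b_i$, and it has
order at least $u_{i+1,j}$ because $b_i$ does.
\end{proof}

\begin{example}\emph{Computing a canonical matrix.}
Let $E=(x^3,x^2y,xy^3,y^5)$, so $(d_1,d_2,d_3)=(1,2,2)$. The ideal $J\in V(E)$
generated by $g_0=x^3-2xy^2$ and $g_1=x^2y-y^3+y^4$ also contains $g_2=xy^3$ and
$g_3=y^5=f_3$. The three steps of the proof are
\[
\begin{array}{lll}
xf_3-y^2g_2=0, & n_{4,3}=0, & f_2=g_2,\\
xf_2-y^2g_1=(1-y)f_3,\qquad & n_{4,2}=1-y,\qquad & f_1=g_1,\\
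xf_1-yg_0=(1+y)f_2, & n_{3,1}=1, & f_0=g_0+f_2.
\end{array}
\]
In the last step, $1+y$ is truncated modulo $y^{d_1}=y$. The result is
\[
H+N=\begin{pmatrix} y&0&0\\ -x&y^2&0\\ 1&-x&y^2\\ 0&1-y&-x\end{pmatrix}.
\]
\end{example}

\section{Parametrization for arbitrary leading term ideals}\label{S:general}

Without \eqref{eq:cond}, entries above the diagonal are needed. The following set
was proposed in \cite[Conjecture~5.14]{HW21}, where it is also noted that it
equals $\M$ under \eqref{eq:cond}.

\begin{definition}
The set $\Nd$ consists of the $(t+1)\times t$ matrices $N$ over $\res[y]$ such
that every monomial $y^k$ of $n_{i,j}$ satisfies $k<d_{\min(i,j)}$ and the
equivalent conditions in \eqref{eq:order}. The coefficients of these allowed
monomials are the \textbf{free coefficients}.
\end{definition}

\begin{theorem}\label{general}\cite{Osz24}
For every zero-dimensional monomial ideal $E$, the map $\varphi$ is a bijection
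from $\Nd$ onto $V(E)$.
\end{theorem}

We again solve the conditions $f_i\in J$ for the free coefficients, but in a
different order. Extend the local term ordering to Laurent monomials by the same
rule. A Laurent monomial with a negative exponent is not in $E$, and has
coefficient zero in every element of $R$. The \textbf{weight} of $y^k$ in position
$(i,j)$, and of its coefficient, is the Laurent monomial $y^ke_{i-1}/(xe_j)$.
Condition \eqref{eq:order} says that the weight is smaller than $1$.

\begin{lemma}\label{free}
Let $w=x^ay^b<1$. Column $j$ has at most one free coefficient of weight $w$. It
has one if and only if
\[
wxe_j\in E\qquad\text{and}\qquad
\begin{cases} we_j\notin E, & a\ge0;\\ we_{j-1}\notin E, & a<0.\end{cases}
\]
\end{lemma}

\begin{proof}
The equation $y^ke_{i-1}=wxe_j$ forces $i=j-a$ and determines $k$. It has a
solution with $1\le i\le t+1$ and $k\ge0$ exactly when $wxe_j\in E$ and $a<j$. The
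displayed conditions also imply $a<j$, since otherwise $x^t$ would divide $we_j$.
So we may assume that there is such a solution. If $a\ge0$, then $i\le j$, and
$we_j=y^{k-d_i}e_i$ is outside $E$ exactly when $k<d_i$. If $a<0$, then $i>j$, and
$we_{j-1}=y^{k-d_j}e_{i-1}$ is outside $E$ exactly when $k<d_j$.
\end{proof}

\begin{lemma}\label{variation}
Let $N,N'\in\Nd$ give the signed minors $f_i,f_i'$. Then $\Lt(f_i)=e_i$. Suppose
that all terms of $N'-N$ have weight at most $w=x^ay^b<1$, and let $\gamma_j$ be
its coefficient of weight $w$ in column $j$, or zero if there is none. Then
\[
f_i'-f_i=\delta_i\,we_i+\text{smaller terms},
\]
where the $\delta_i\in\res$ satisfy $\delta_j-\delta_{j-1}=\gamma_j$. Moreover,
$\delta_0=0$ if $a\ge0$, and $\delta_t=0$ if $a<0$.
\end{lemma}

\begin{proof}
Multiply each row $i$ of $H+N$ by $e_{i-1}$ and divide each column $j$ by $xe_j$.
The signed minors become $f_i/e_i$, each monomial of $N$ becomes its weight, and
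$H$ becomes a constant matrix whose signed minors all equal $1$. Expanding the
determinants, we see that $f_i/e_i$ has leading term $1$ and that the terms of
$(f_i'-f_i)/e_i$ are at most $w$. By \eqref{eq:laplace},
\[
x(f_j'-f_j)-y^{d_j}(f_{j-1}'-f_{j-1})
=\sum_i(n'_{i+1,j}-n_{i+1,j})f_i'+\sum_i n_{i+1,j}(f_i'-f_i).
\]
The coefficient of $wxe_j$ is $\delta_j-\delta_{j-1}$ on the left, $\gamma_j$ in
the first sum, and zero in the second. Finally, $f_0$ and $f_0'$ are
characteristic polynomials in $x$ of $t\times t$ matrices over $\res[y]$. So
$\deg_x(f_0'-f_0)<t$, and $\delta_0=0$ if $a\ge0$. If $a<0$, then $we_t$ has a
negative exponent and $\delta_t=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
The map takes values in $V(E)$ by Lemmas~\ref{variation} and~\ref{cell}. Fix
$J\in V(E)$ and elements $h_i\in J$ with $\Lt(h_i)=e_i$. Let $r_i$ be the
remainder of $f_i$ on division by $h_0,\dots,h_t$; its monomials are smaller than
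$e_i$. By Lemma~\ref{division}(ii), $\varphi(N)=J$ if and only if all $r_i$
vanish, that is, if and only if the following holds for every $w<1$:
\[
(S_w)\qquad\text{for all $i$, the coefficient of $we_i$ in $r_i$ is zero.}
\]
Only those $w$ with $wx^ty^{m_t}\in R$ occur as weights or give a non-trivial
condition, and they form a descending sequence. Taking remainders is
$\res$-linear and does not increase leading terms. So by Lemma~\ref{variation},
$(S_w)$ involves only free coefficients of weight at least $w$. It therefore
suffices to prove the following for each $w=x^ay^b$ in the sequence.

\medskip
\noindent\emph{If the free coefficients of weight larger than $w$ are such that
$(S_v)$ holds for all $v>w$, then exactly one choice of those of weight $w$
satisfies $(S_w)$.}
\medskip

Let $N$ have the given coefficients and zeros elsewhere. Its remainders have the
form $r_i=c_i\,we_i+\text{smaller terms}$, with $c_i\in\res$. Now insert
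coefficients $\gamma_j$ of weight $w$, where $\gamma_j=0$ if column $j$ has no
free coefficient of that weight. With $\delta_i$ as in Lemma~\ref{variation},
condition $(S_w)$ for the new matrix reads
\begin{equation}\label{eq:system}
\delta_i=-c_i\qquad\text{for all $i$ with } we_i\notin E.
\end{equation}

Suppose $a\ge0$. Then $\delta_0=0$, and $c_0=0$ because $\deg_xr_0<t$. We solve
\eqref{eq:system} for the indices $j=1,\dots,t$ in turn, using
$\delta_j=\delta_{j-1}+\gamma_j$ and Lemma~\ref{free}.

\smallskip
\noindent\emph{Case I: $we_j\in E$.} There is no equation and no free
coefficient.

\smallskip
\noindent\emph{Case II: $we_j\notin E$ and $wxe_j\in E$.} The coefficient
$\gamma_j$ is free, and exactly one value solves the equation.

\smallskip
\noindent\emph{Case III: $wxe_j\notin E$.} Then $\gamma_j=0$, and neither
$we_{j-1}$ nor $we_j$ is in $E$. Since $r_i\equiv f_i$ modulo $J$, equation
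\eqref{eq:laplace} shows that $J$ contains
\[
xr_j-y^{d_j}r_{j-1}-\sum_i n_{i+1,j}r_i=(c_j-c_{j-1})\,wxe_j+\text{smaller terms}.
\]
As $\Lt(J)=E$, we get $c_j=c_{j-1}$. Hence the equations with indices $j-1$ and
$j$ coincide, and there is nothing new to solve.

\smallskip
If $a<0$, then $\delta_t=c_t=0$. We take $j=t,\dots,1$ and solve for the index
$j-1$, using $\delta_{j-1}=\delta_j-\gamma_j$. The three cases are the same, with
$we_{j-1}$ in place of $we_j$ in Cases I and II.
\end{proof}

\begin{remark}
Up to sign, the exponents of our weights are the bidegrees that Oszer assigns to
the coefficients of the matrix, following \cite{ES87}. Solving weight by weight is
the elementary counterpart of his use of a contracting torus action. The equality
$c_j=c_{j-1}$ in Case III is of a kind familiar from the computation of tangent
spaces at monomial ideals, see \cite{Hai98}. The results of \cite{Osz24} also
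concern scheme structures and other cells; only the bijection is reproved here.
\end{remark}

\end{document}
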